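\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\newcommand{\N}{\mathbb{N}}
\newcommand{\base}{\mathcal{B}}
\newcommand{\seq}{\N^{<\omega}}
\newcommand{\FIN}{\mathsf{FIN}}
\newcommand{\up}{\mathord{\upharpoonright}}
\newcommand{\su}{\subseteq}
\newcommand{\emb}{\hookrightarrow}
\newcommand{\cat}{{}^{\frown}}
\newcommand{\fsd}{F_{\sigma\delta}}

\title{A short proof of the classification of the Fr\'echet ideals\\ generated by direct sums and orthogonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Guevara and Uzc\'ategui classified the ideals that can be built from the ideal of finite sets by means of countable direct sums and orthogonals. There are three for each countable ordinal, hence $\aleph_1$ in all, and they are Fr\'echet and $\fsd$. We give a short, self-contained proof that works with embeddings in place of isomorphisms and does not distinguish successor from limit ordinals. We also shorten the proof that these ideals are, up to isomorphism, the Borel restrictions to infinite sets of the ideal generated by the well founded trees.
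\end{abstract}

\noindent 2020 Mathematics Subject Classification: 03E15, 03E05.

\section{Introduction}

The \emph{orthogonal} of an ideal $I$ on a countable set $X$ is the ideal
\[
I^\perp=\{A\su X:\ \text{no infinite subset of $A$ belongs to $I$}\},
\]
and $I$ is \emph{Fr\'echet} when $I^{\perp\perp}=I$. The orthogonal of a Borel ideal need not be Borel. In their study of the Fr\'echet ideals for which it is, Guevara and Uzc\'ategui \cite{GU} introduced the family $\base$ generated from $\FIN$, the ideal of finite subsets of $\N$, by countable direct sums and orthogonals. They defined ideals $P_\alpha$ and $Q_\alpha=P_\alpha^\perp$ for $\alpha<\omega_1$, beginning with $P_0=\mathcal P(\N)$ and $P_1=\FIN^\omega$. Their main result is Theorem~I of \cite{GU}, which we state in the precise form established in Section~3 of that paper.

\medskip
\noindent{\bf Theorem I.} {\em Each ideal in $\base$ is isomorphic to exactly one member of the list
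\[
P_\alpha,\qquad Q_\alpha,\qquad P_\alpha\oplus Q_\alpha\qquad(\alpha<\omega_1),
\]
and the whole list lies in $\base$. Thus $\base$ has exactly $\aleph_1$ isomorphism types. Every ideal in $\base$ is Fr\'echet and $\fsd$.}
\medskip

The proof in \cite{GU} computes finite and infinite sums of these ideals by transfinite inductions (Lemmas 3.3 and 3.4 there). To tell the ideals apart, it analyzes their restrictions, establishes three diagonalization statements, and then runs a simultaneous induction on three non-isomorphism statements, with separate limit and successor cases (Lemmas 3.6--3.8).

Two changes remove most of this work. First, ideals that embed in each other are isomorphic. So the only isomorphisms we have to exhibit are rearrangements of summands, and all infinite sums are handled by one argument. Second, we repeat each summand in the definition of $P_\alpha$ infinitely often. This does not change its isomorphism type, and it makes $P_\alpha^\omega\cong P_\alpha$ evident. Every non-isomorphism then follows from the single statement $P_\alpha\not\emb Q_\alpha$, which is proved in a few lines by considering a least counterexample.

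The two tools behind these changes are not new. The Schr\"oder--Bernstein property (Lemma~\ref{SB}) is an instance of Banach's decomposition theorem \cite{Banach}. For ideals it appears, in an equivalent form, in Kwela and Tryba \cite[Theorem 2.1]{KT}. The diagonal argument (Lemma~\ref{diag}) is a reduced form of the one in \cite[Lemma 3.7]{GU}, and is a combinatorial analogue of Chase's lemma on maps from products to sums \cite{Chase}. Similar hierarchies of iterated sums and products occur in K\"othe's work on convergence-free sequence spaces \cite{Kothe} and in the theory of Reid classes of abelian groups (see \cite{Mihara} for references). Our proof of Theorem~I assumes no result from any of these papers.

The last section is a supplement, not needed for Theorem~I. It gives a direct proof of the description of $\base$ in \cite[Theorems 4.1 and 4.5]{GU}. Here $I_{wf}$ is the ideal of those subsets of $\seq$ that are contained in a well founded tree.

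\medskip
\noindent{\bf Theorem II.} {\em Every ideal in $\base$ embeds in $I_{wf}$. For an infinite $A\su\seq$, the following are equivalent:
\begin{itemize}
\item[(i)] $I_{wf}\up A\in\base$;
\item[(ii)] $I_{wf}\up A$ is Borel;
\item[(iii)] $I_{wf}$ does not embed in $I_{wf}\up A$.
\end{itemize}}

We do not address the question, raised in \cite{GU} and again in \cite{Survey}, of whether $\base$ contains every Borel Fr\'echet ideal whose orthogonal is Borel.

\section{Preliminaries and notation}

Until Section~\ref{wf}, all ideals live on countably infinite sets. An ideal on $X$ contains the finite subsets of $X$ and may be $\mathcal P(X)$. Topological notions refer to $2^X$. For $K\su X$ we put $I\up K=I\cap\mathcal P(K)$.

An \emph{embedding} of an ideal $I$ on $X$ in an ideal $J$ on $Y$ is an injection $f:X\to Y$ such that $A\in I\Leftrightarrow f[A]\in J$ for all $A\su X$. We write $I\emb J$ if there is an embedding, and $I\cong J$ if there is a bijective one. We regard $\base$ as closed under $\cong$. From the definition of the orthogonal we get $I\su I^{\perp\perp}$ and $(I\up K)^\perp=I^\perp\up K$. Hence
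\[
I\emb J\quad\Longrightarrow\quad I^\perp\emb J^\perp .
\]

Let $I_n$ be ideals on disjoint sets $K_n$, where $n$ ranges over a nonempty finite or countable set. Their \emph{direct sum} is
\[
\bigoplus_n I_n=\Big\{A\su\bigcup_nK_n:\ A\cap K_n\in I_n\text{ for all }n\Big\}.
\]
Arbitrary ideals are summed by taking disjoint copies, and $I^\omega$ is the sum of $\aleph_0$ copies of $I$. Summands can be permuted and regrouped, a subsum embeds in the whole sum, and embeddings $I_n\emb J_n$ combine to give $\bigoplus_nI_n\emb\bigoplus_nJ_n$.

A set with at most one point in each $K_n$ belongs to the sum. This has two consequences. First, $\mathcal P(\N)$ embeds in every sum with infinitely many summands. Second,
\begin{equation}\label{perp}
A\in\Big(\bigoplus_nI_n\Big)^{\perp}\iff A\text{ meets only finitely many }K_n\text{, and }A\cap K_n\in I_n^\perp\text{ for all }n.
\end{equation}
(For the implication from right to left, note that an infinite subset of such an $A$ has infinite intersection with some $K_n$.) In particular, $(I\oplus J)^\perp=I^\perp\oplus J^\perp$.

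\begin{lem}\label{complexity}
Every ideal in $\base$ is Fr\'echet and $\fsd$.
\end{lem}

\begin{proof}
Consider the class of Fr\'echet ideals $I$ such that both $I$ and $I^\perp$ are $\fsd$. It contains $\FIN$ and is closed under orthogonals. Let $I=\bigoplus_nI_n$ with every $I_n$ in the class. If $A\in I^{\perp\perp}$, then $A\cap K_n\in I^{\perp\perp}\up K_n=I_n^{\perp\perp}=I_n$ for all $n$. So $I$ is Fr\'echet. The maps $A\mapsto A\cap K_n$ are continuous, and meeting only finitely many $K_n$ is an $F_\sigma$ condition. Thus $I$ and, by \eqref{perp}, $I^\perp$ are countable intersections of $\fsd$ sets. Hence the class is closed under sums and contains $\base$.
\end{proof}

\begin{lem}\label{SB}
If $I\emb J$ and $J\emb I$, then $I\cong J$.
\end{lem}

\begin{proof}
Let $f:X\to Y$ and $g:Y\to X$ be the embeddings, and put $C=\bigcup_{n\ge0}(gf)^n[X\setminus g[Y]]$. Then $X\setminus C=g[Y\setminus f[C]]$, so the map $h$ that equals $f$ on $C$ and $g^{-1}$ on $X\setminus C$ is a bijection onto $Y$. For $A\su X$,
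\[
A\in I\iff A\cap C,\ A\setminus C\in I\iff f[A\cap C],\ g^{-1}[A\setminus C]\in J\iff h[A]\in J.\qedhere
\]
\end{proof}

\begin{lem}\label{diag}
If $I^\omega\emb(\bigoplus_{n\in\N}J_n)^\perp$, then $I\emb J_0^\perp\oplus\dots\oplus J_k^\perp$ for some $k$.
\end{lem}

\begin{proof}
Let $f$ be the embedding. Let $X_k$ carry the $k$-th copy of $I$, and let $L_n$ carry $J_n$. By \eqref{perp}, it suffices to find $k$ with $f[X_k]\su L_0\cup\dots\cup L_k$. If there is none, choose for each $k$ a point $x_k\in X_k$ with $f(x_k)\notin L_0\cup\dots\cup L_k$. Then $\{x_k:k\in\N\}$ belongs to $I^\omega$, but its image meets infinitely many $L_n$. This contradicts \eqref{perp}.
\end{proof}

\section{The family $\base$}

Define, by recursion on $\alpha<\omega_1$,
\[
P_0=\mathcal P(\N),\qquad P_\alpha=\bigoplus_{\beta<\alpha}Q_\beta^{\,\omega}\quad(\alpha>0),\qquad Q_\alpha=P_\alpha^\perp,\qquad R_\alpha=P_\alpha\oplus Q_\alpha .
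\]
We check after Lemma~\ref{recognize} that these are the $P_\alpha$ of \cite{GU}. We call $P_\alpha$, $Q_\alpha$, $R_\alpha$ the \emph{standard ideals of level $\alpha$}. They belong to $\base$, as $P_0=\FIN^\perp$. By Lemma~\ref{complexity}, $Q_\alpha^\perp=P_\alpha$, and so $R_\alpha^\perp\cong R_\alpha$.

\begin{thr}\label{existence}
Every ideal in $\base$ is isomorphic to a standard ideal.
\end{thr}

We need one lemma for finite sums and one for infinite sums.

\begin{lem}\label{order}\leavevmode
\begin{itemize}
\item[(i)] $P_\alpha^\omega\cong P_\alpha$, and $S\oplus S\cong S$ for every standard ideal $S$.
\item[(ii)] If $\beta<\alpha$, each standard ideal of level $\beta$ embeds in each standard ideal of level $\alpha$.
\item[(iii)] A finite sum of standard ideals is isomorphic to a standard ideal.
\end{itemize}
\end{lem}

\begin{proof}
(i) The ideals $P_\alpha$, $P_\alpha\oplus P_\alpha$ and $P_\alpha^\omega$ are isomorphic. Indeed, for $\alpha=0$ they are power sets, and for $\alpha>0$ each is the sum of $\aleph_0$ copies of every $Q_\beta$ with $\beta<\alpha$. Taking orthogonals gives $Q_\alpha\oplus Q_\alpha\cong Q_\alpha$, and then $R_\alpha\oplus R_\alpha\cong R_\alpha$ follows.

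(ii) The ideal $Q_\beta$ is a summand of $P_\alpha$. Also $P_\beta\emb P_\alpha$, because $P_\beta$ is a subsum if $\beta>0$ and $P_0$ embeds in any infinite sum. So $R_\beta\emb P_\alpha\oplus P_\alpha\cong P_\alpha$. Taking orthogonals gives $R_\beta\emb Q_\alpha$. This suffices, since $P_\xi$ and $Q_\xi$ embed in $R_\xi$ for every $\xi$.

(iii) Let $I$ be the sum, and let $S$ be the subsum formed by the summands of the highest level. By (i), $S$ is isomorphic to a standard ideal. By (ii) and (i), $S\emb I\emb S\oplus\dots\oplus S\cong S$. Apply Lemma~\ref{SB}.
\end{proof}

\begin{lem}\label{recognize}
Suppose that $I_n\emb P_\alpha$ for all $n\in\N$, and that each $Q_\beta$ with $\beta<\alpha$ embeds in $I_n$ for infinitely many $n$. Then $\bigoplus_nI_n\cong P_\alpha$.
\end{lem}

\begin{proof}
We have $\bigoplus_nI_n\emb P_\alpha^\omega\cong P_\alpha$. By Lemma~\ref{SB}, it remains to embed $P_\alpha$ in $\bigoplus_nI_n$. For $\alpha=0$ this is possible because the sum is infinite. For $\alpha>0$, write $P_\alpha\cong\bigoplus_{k\in\N}Q_{\beta_k}$ with all $\beta_k<\alpha$, choose $n_0<n_1<\cdots$ with $Q_{\beta_k}\emb I_{n_k}$, and combine these embeddings.
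\end{proof}

In \cite{GU}, $P_0$ is the same as here, and for $\alpha>0$ the ideal $P_\alpha$ is defined as $\bigoplus_{n\in\N}Q_{\alpha_n}$. There $\alpha_n=\gamma$ for all $n$ if $\alpha=\gamma+1$, and $(\alpha_n)_n$ increases to $\alpha$ if $\alpha$ is a limit. By Lemma~\ref{order}(ii), any such sum satisfies the hypothesis of Lemma~\ref{recognize}. So, by induction, the two definitions agree up to isomorphism.

\begin{proof}[Proof of Theorem \ref{existence}]
Up to isomorphism, the standard ideals include $\FIN=Q_0$ and are closed under orthogonals and finite sums. It remains to treat $I=\bigoplus_{n\in\N}I_n$ with every $I_n$ standard. Let $\alpha<\omega_1$ be least such that the set
\[
M=\{n\in\N:\ I_n\emb P_\alpha\}
\]
is cofinite. It exists because any countable ordinal above the levels of all the $I_n$ gives $M=\N$.

Let $\beta<\alpha$. By minimality, $I_n\not\emb P_\beta$ for infinitely many $n\in M$. By Lemma~\ref{order}(ii), such an $I_n$ is $Q_\beta$, or $R_\beta$, or of level greater than $\beta$, and in each case $Q_\beta\emb I_n$. Lemma~\ref{recognize} now gives $\bigoplus_{n\in M}I_n\cong P_\alpha$. So $I$ is isomorphic to a finite sum of standard ideals, and Lemma~\ref{order}(iii) applies.
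\end{proof}

To distinguish the standard ideals we need only the following fact.

\begin{lem}\label{key}
For every $\alpha<\omega_1$, neither of $P_\alpha$ and $Q_\alpha$ embeds in the other.
\end{lem}

\begin{proof}
Taking orthogonals shows that $P_\alpha\emb Q_\alpha$ iff $Q_\alpha\emb P_\alpha$. Suppose that $\alpha$ is the least ordinal for which these hold. Then $\alpha>0$, since $\FIN$ has no infinite member. Write $P_\alpha\cong\bigoplus_{n\in\N}Q_{\beta_n}$ with all $\beta_n<\alpha$, so that
\[
P_\alpha^\omega\cong P_\alpha\emb Q_\alpha\cong\Big(\bigoplus_nQ_{\beta_n}\Big)^\perp .
\]
By Lemma~\ref{diag}, $P_\alpha\emb P_{\beta_0}\oplus\dots\oplus P_{\beta_k}$ for some $k$. Let $\beta=\max\{\beta_0,\dots,\beta_k\}<\alpha$. By Lemma~\ref{order},
\[
Q_\beta\emb P_\alpha\emb P_\beta\oplus\dots\oplus P_\beta\cong P_\beta ,
\]
contrary to the choice of $\alpha$.
\end{proof}

\begin{thr}\label{uniqueness}
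The ideals $P_\alpha$, $Q_\alpha$, $R_\alpha$ $(\alpha<\omega_1)$ are pairwise non-isomorphic.
\end{thr}

\begin{proof}
Fix $\alpha$, and ask which of $P_\alpha$ and $Q_\alpha$ embed in a given ideal. The answer is an isomorphism invariant. By Lemma~\ref{key}, it is ``only $P_\alpha$'' for $P_\alpha$, ``only $Q_\alpha$'' for $Q_\alpha$, and ``both'' for $R_\alpha$. For a standard ideal of lower level it is ``neither'', since such an ideal embeds in both $P_\alpha$ and $Q_\alpha$.
\end{proof}

Lemma~\ref{complexity} and Theorems \ref{existence} and \ref{uniqueness} together prove Theorem~I.

\section{Borel restrictions of $I_{wf}$}\label{wf}

For $s,t\in\seq$, we write $s\preceq t$ if $s$ is an initial segment of $t$, and $s\wedge t$ for their longest common initial segment. For $A\su\seq$ let $A_t=\{a\in A:t\preceq a\}$. A set $E$ lies outside $I_{wf}$ iff there is $x\in\N^\omega$ such that every $x\up k$ has an extension in $E$. Equivalently,
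\begin{equation}\label{meets}
E\notin I_{wf}\iff\{u\wedge v:\ u,v\in E,\ u\ne v\}\text{ contains an infinite chain.}
\end{equation}
Indeed, the union of such a chain is a suitable $x$. Conversely, given $x$ and $k$, take $u\in E$ extending $x\up k$ and $v\in E$ extending $x\up(|u|+1)$. Then $u\wedge v$ is an initial segment of $x$ of length at least $k$.

The next lemma replaces the derivative and the reduction to trees used in \cite{GU}. Its proof follows the familiar way of extracting a superperfect tree from a large set (compare \cite{Kechris77}).

\begin{lem}\label{dichotomy}
If $A\su\seq$ is infinite and $I_{wf}\up A\notin\base$, then $I_{wf}\emb I_{wf}\up A$.
\end{lem}

\begin{proof}
Let $\base^+$ consist of $\base$ and the power sets of finite sets; formula \eqref{perp} remains valid for such summands. All members of $\base^+$ are Fr\'echet, and $\base^+$ is closed under orthogonals. It is also closed under countable sums. Indeed, the finite summands add up to a copy of $P_0$ or to a finite power set $F$, and for standard $S$ we have $S\emb S\oplus F\emb S\oplus S\cong S$, whence $S\oplus F\cong S$.

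Call $K\su\seq$ \emph{good} if $I_{wf}\up K\in\base^+$. Since $A$ is not good, the tree
\[
T=\{t\in\seq:\ \text{no $A_s$ with $s\preceq t$ is good}\}
\]
is nonempty. Say that $s\in T$ \emph{splits} if it has infinitely many immediate successors in $T$. We claim that every $t\in T$ has an extension that splits.

Suppose $t$ has none, so that $T_t$ is finitely branching. Partition $A_t$ into the sets
\[
K_s=(A\cap\{s\})\cup\bigcup\{A_{s\cat n}:\ s\cat n\notin T\}\qquad(s\in T_t).
\]
The pieces on the right are good, and $I_{wf}\up K_s$ is the direct sum of the restrictions to them. So $K_s$ is good. By K\"onig's lemma, a set that meets infinitely many $K_s$ is not in $I_{wf}$. Hence \eqref{perp} gives
\[
I_{wf}\up A_t=\Big(\bigoplus_{s\in T_t}(I_{wf}\up K_s)^\perp\Big)^\perp\in\base^+,
\]
which contradicts $t\in T$. This proves the claim.

Every node of $T$ also has an extension in $A$. So we can recursively choose splitting nodes $s_u$ and points $a_u\in A$, for $u\in\seq$, such that
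\[
a_u,\ s_{u\cat0},\ s_{u\cat1},\ \dots
\]
extend pairwise distinct immediate successors of $s_u$. Then $s_u\preceq s_v$ iff $u\preceq v$. Moreover, for $u\ne v$ the sequences $a_u$ and $a_v$ are incomparable and $a_u\wedge a_v=s_{u\wedge v}$. By \eqref{meets}, the map $u\mapsto a_u$ embeds $I_{wf}$ in $I_{wf}\up A$.
\end{proof}

\begin{proof}[Proof of Theorem II]
For the first assertion we use the two configurations of \cite[Lemma 4.2]{GU}. Consider the class of $I\in\base$ such that both $I$ and $I^\perp$ embed in $I_{wf}$. It is closed under orthogonals. It contains $\FIN$, because an infinite chain carries a copy of $\FIN$ and the sequences of length one carry a copy of $\mathcal P(\N)$. Let $I_n$ be members of the class, on disjoint sets $K_n$, and let $f_n$ and $g_n$ embed $I_n$ and $I_n^\perp$ in $I_{wf}$. For $z\in K_n$ put
\[
f(z)=\langle n\rangle\cat f_n(z),\qquad g(z)=0^n\cat\langle1\rangle\cat g_n(z).
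\]
Then $f$ embeds $\bigoplus_nI_n$. A set that contains extensions of infinitely many of the sequences $0^n\cat\langle1\rangle$ is not in $I_{wf}$, so $g$ embeds $(\bigoplus_nI_n)^\perp$ by \eqref{perp}. Thus the class is all of $\base$.

The implication (i)$\Rightarrow$(ii) follows from Lemma~\ref{complexity}, and (iii)$\Rightarrow$(i) is Lemma~\ref{dichotomy}. For (ii)$\Rightarrow$(iii), recall that the set of well founded trees on $\N$ is not Borel \cite[27.1]{Kechris}. It is the intersection of $I_{wf}$ with the closed set of all trees. So $I_{wf}$ is not Borel, and it cannot embed in a Borel ideal.
\end{proof}

\end{document}
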